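\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conj}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathcal C}
\newcommand{\NN}{\mathcal N}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{On the attracting cycles and the core entropy of typical Newton maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that Newton's method fails to be generally convergent for almost all polynomials of large degree $d$. If the roots are independent and have regular densities, then with probability tending to one the Newton map has at least $c\log d$ attracting cycles besides the roots. If the coefficients are independent, identically distributed and bounded, it has at least $cd$ such cycles outside an event of exponentially small probability, and its core entropy tends to infinity. Both counts also hold for the methods of Halley, Chebyshev and K\"onig. In Smale's model, the probability that Newton's method misses all the roots is bounded below, uniformly in the degree and in the starting point.

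\vspace{0.1cm}
\noindent{\bf Keywords and phrases}: Newton map, attracting cycle, renormalization, core entropy, random polynomial.

\vspace{0.1cm}
\noindent{\bf AMS(2020) Subject Classification}: 37F10, 37B40, 30C15, 65H04.
\end{abstract}
\maketitle

\section{Introduction}

The best known way to find a root of a complex polynomial $p$ is to iterate its \emph{Newton map}
\[N_p(z)=z-\frac{p(z)}{p'(z)}.\]
The method is \emph{generally convergent} for $p$ if an open dense set of starting points is attracted to the roots. This fails as soon as $N_p$ has an attracting cycle of period at least two. We call such a cycle \emph{extraneous}.

Smale \cite{Sm1,Sm2} proposed to study root finding statistically, over the space of all polynomials. He asked for which polynomials Newton's method is generally convergent, and how large the set of good starting points is. Extraneous cycles occur for an open set of cubics \cite{CGS}, and in degree $d$ there can be as many as $d-2$ of them \cite{Hu}. McMullen \cite{Mc} proved that no purely iterative algorithm is generally convergent in any degree $d\ge4$.

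The combinatorics of this failure is now well understood. It comes from \emph{renormalization}, that is, from copies of polynomial dynamics inside the Newton map; see Douady--Hubbard \cite{DH}, Lodge--Mikulich--Schleicher \cite{LMS} and Drach--Schleicher \cite{DS}. Gao \cite{G1} extended Thurston's core entropy to postcritically-finite Newton maps, and showed that it is carried entirely by these copies.

None of these results says \emph{how often} the failure happens. The bad sets that they exhibit are open, but could occupy a vanishing proportion of parameter space. Experiments suggest that they are rare: in their computations with degrees up to a million, Schleicher and Stoll \cite{SS} met extraneous cycles for only one polynomial. The probabilistic work known to us concerns the opposite question, namely how to find roots in spite of such cycles \cite{Sm1,BAS,Su}.

In this paper we show that in large degree the failure is typical. We treat the two standard models of a random polynomial: independent roots and independent coefficients. Our counts of cycles apply to all \emph{admissible methods} $p\mapsto T_p$ (Definition \ref{def:method}). These include Newton's method, its relaxed version with any fixed damping, and the methods of Halley, Chebyshev and K\"onig.

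For independent roots, the cycles are created by close pairs of roots. The expected number of suitable pairs is governed by the integral in the next proposition, and the key fact is that this integral always diverges. Integrals over the plane are taken with respect to area.

\begin{proposition}\label{pro:key}
Let $M\ge1$ and let $\rho$ be a probability density on $\C$ with $\rho\le M$ and $\int|z|\rho(z)\,dz\le M$. Let $\CC(z)=\int\frac{\rho(a)}{z-a}\,da$ be its Cauchy transform, and $w_0=(2e^6M^4)^{-1}$. Then for $0<\epsilon<w_0$,
\[\int_{\{|\CC|\ge\epsilon\}}\frac{\rho^2}{|\CC|^2}\ \ge\ \frac2\pi\log\frac{w_0}{\epsilon}.\]
\end{proposition}

The constant $2/\pi$ is optimal, as the uniform density on the unit disk shows. We call a density \emph{$M$-regular} if it satisfies the two bounds of Proposition \ref{pro:key} and
\[\int|\rho(z+h)-\rho(z)|\,dz\le M|h|\quad\text{for all }h\in\C.\]
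We now state the first main result.

\begin{theorem}\label{thm:roots}
Let $T$ be an admissible method and $p(z)=\prod_{j=1}^d(z-a_j)$, where $a_1,\dots,a_d$ are independent random points.
\begin{enumerate}
\item There are $c>0$ and $d_0$, depending only on $T$, with the following property. If $d\ge d_0$ and each $a_j$ has a $d^{1/100}$-regular density, then with probability at least $1-d^{-c}$ the map $T_p$ has at least $c\log d$ extraneous cycles.
\item If all $a_j$ have one fixed bounded density with finite first moment, then the number of extraneous cycles of $T_p$ tends to infinity in probability as $d\to\infty$.
\end{enumerate}
For Newton's method the cycles can be taken of period two.
\end{theorem}

Part (1) covers roots uniformly distributed in the unit disk, which is the model of \cite{BAS}. As the densities may differ from each other and depend on $d$, it also applies near every given polynomial.

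\begin{corollary}\label{cor:smooth}
Take any polynomial of degree $d\ge d_0$ with roots in the unit disk, and let $d^{-1/200}\le\sigma\le1$. Move each root by an independent vector, uniformly distributed in the disk of radius $\sigma$. Then with probability at least $1-d^{-c}$ the new Newton map has at least $c\log d$ attracting cycles of period two.
\end{corollary}

Some spreading of the roots in the plane is necessary, since Newton maps of polynomials with only real roots have no extraneous cycles \cite{Ba}.

For independent coefficients the number of cycles has the largest possible order of magnitude.

\begin{theorem}\label{thm:coeff}
Let $p(z)=\sum_{k=0}^d\xi_kz^k$. Assume that $\xi_0,\dots,\xi_{d-1}$ are independent copies of a bounded, non-constant complex random variable, and that $\xi_d$ is either another such copy or equal to $1$. Fix an admissible method $T$ and a hyperbolic postcritically-finite polynomial $Q$. Then there is $c>0$ such that for all large $d$, with probability at least $1-e^{-cd}$:
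\begin{enumerate}
\item $T_p$ has at least $cd$ extraneous cycles;
\item $N_p$ has at least $cd$ disjoint renormalizations of period two, each hybrid equivalent to a polynomial in the hyperbolic component of $Q$.
\end{enumerate}
\end{theorem}

This includes polynomials with coefficients $\pm1$. It also includes \emph{Smale's model}, in which $\xi_d=1$ and the other coefficients are uniformly distributed in the unit disk.

Following the formula in \cite[Proposition 1.1]{G1}, we define the core entropy of an arbitrary Newton map $f$ by
\[h(f):=\sup\frac1n\,h(P).\]
The supremum is over the renormalizations $(f^n,U,V)$ whose filled-in Julia set contains no fixed point of $f$, and it is zero if there are none. Here $P$ is the straightening and $h(P)$ is its core entropy, which is defined for all polynomials through the biaccessibility dimension \cite{G2}.

\begin{corollary}\label{cor:entropy}
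In the setting of Theorem \ref{thm:coeff}, for every $A$ there is $c>0$ such that $\PP(h(N_p)\le A)\le e^{-cd}$ for all large $d$.
\end{corollary}

The cycles of Theorem \ref{thm:coeff} have diameter $O(1/d)$, so one might hope that a given orbit is unlikely to fall into any of them. Our last theorem shows that this is false, wherever the orbit starts.

\begin{theorem}\label{thm:start}
There are absolute constants $c>0$ and $d_0$ with the following property. Let $d\ge d_0$, let $p$ be distributed according to Smale's model, and let $z_0$ be any point of $\C$. Then with probability at least $c$, the orbit of $z_0$ under $N_p$ converges to an attracting cycle of period two.
\end{theorem}

By Fubini's theorem, the expected proportion of good starting points in any disk is therefore at most $1-c$. Lower bounds for the size of the set of good starting points are given in \cite{Fr,HSS}.

All our results are lower bounds, and the constants are small, so there is no conflict with the experiments. We do not prove an upper bound matching Theorem \ref{thm:roots}, but we expect one.

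\begin{conj}
If the roots are independent and uniformly distributed in the unit disk, the expected number of extraneous cycles of $N_p$ is $O(\log d)$.
\end{conj}

Three ingredients come from elsewhere. The approximation of the effect of distant roots by the Cauchy transform is used in the study of critical points of random polynomials \cite{Ha,KS,OW}. The Gaussian behavior of a polynomial with independent coefficients at scale $1/d$ near the unit circle is classical, see for example \cite{IZ}. The proof of Proposition \ref{pro:key} adapts the contact set argument of Alexandrov, Bakelman and Pucci \cite[Section 9.1]{GT}.

\medskip
\noindent{\bf Organization of the paper.}

In Section 2, we define admissible methods, construct a local model with an extraneous cycle, and recall three results from probability.

In Section 3, we treat independent roots and prove Proposition \ref{pro:key} and Theorem \ref{thm:roots}.

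In Section 4, we treat independent coefficients and prove Theorem \ref{thm:coeff}.

Finally, in Section 5, we follow a single orbit to the unit circle and prove Theorem \ref{thm:start}.

\section{Preliminary}

We write $D(a,r)$ for the open disk with center $a$ and radius $r$. The letters $c,C$ denote positive constants independent of $d$, which may change from line to line.

\subsection{Admissible methods}

Let $\Phi=\Phi_1/\Phi_2$ be a quotient of polynomials in variables $y_2,\dots,y_m$. For a holomorphic function $g$, put
\[T_g(z)=z-\frac{g(z)}{g'(z)}\,\Phi\big(y_2(z),\dots,y_m(z)\big),\qquad y_j=\frac{g^{j-1}g^{(j)}}{(g')^j}.\]
A point is \emph{regular} for $g$ if neither $g'$ nor $\Phi_2(y_2,\dots,y_m)$ vanishes there.

\begin{definition}[admissible method]\label{def:method}
The method $T$ is \emph{admissible} if $\Phi_2$ does not vanish at $\mathbf 0=(0,\dots,0)$ or at $\mathbf 1=(1,\dots,1)$, and
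\[|1-\Phi(\mathbf 0)|<1,\qquad \Phi(\mathbf 1)\ne0.\]
\end{definition}

The first inequality says that simple roots are attracting. The second says that the method moves points when it is applied to $e^z$. Newton's method is $\Phi=1$, and the relaxed method is a constant $\Phi$. Halley's method is $\Phi=(1-y_2/2)^{-1}$ and Chebyshev's is $\Phi=1+y_2/2$. K\"onig's method $z+k\,(1/g)^{(k-1)}/(1/g)^{(k)}$ has $\Phi(\mathbf 0)=1$ and $\Phi(\mathbf 1)=k$.

For an affine map $A$ and a constant $b\ne0$ we have
\begin{equation}\label{eq:cov}
T_{b\,g\circ A}=A^{-1}\circ T_g\circ A .
\end{equation}

\begin{lemma}\label{lem:persist}
Suppose that $T_g$ has an attracting cycle of period $n$ consisting of regular points, and let $W$ be a neighborhood of the cycle. If $\tilde g$ is holomorphic and uniformly close enough to $g$ on $W$, then $T_{\tilde g}$ has an attracting cycle of period $n$ in $W$. Its basin contains a neighborhood of the original cycle that does not depend on $\tilde g$.
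\end{lemma}

\begin{proof}
Choose a small closed disk $\Delta$ about a point of the cycle. We may assume that $\Delta,\dots,T_g^{n-1}(\Delta)$ are disjoint sets of regular points in $W$, and that $T^n_g(\Delta)$ lies in the interior of $\Delta$. These properties persist for all holomorphic maps close to $T_g$ near these sets, and in particular for $T_{\tilde g}$. Now apply the Schwarz lemma.
\end{proof}

\subsection{Two roots in a constant field}

Our local model is the entire function
\[g_\tau(u)=u(u-\tau)e^u .\]

\begin{lemma}\label{lem:model}
For every admissible method there are $n\ge2$, $R>0$, $\delta>0$ and a disk $B\subseteq D(0,R)$ with the following property. If $g$ is holomorphic on $D(0,R)$ and $|g-g_\tau|<\delta$ there for some $\tau\in B$, then $T_g$ has an attracting cycle of period $n$ in $D(0,R)$. For Newton's method one can take $n=2$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:persist}, it is enough to find one $\tau$ for which $f_\tau:=T_{g_\tau}$ has an extraneous cycle of regular points.

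\emph{Newton's method.} Let $t$ be a root of $t^3-t^2+2t+2$, so that $t\ne0,2$. Put
\[a=\frac{t-1}{2-t},\qquad b=a-t,\qquad q(u)=u^2-(a^2+4a+2),\qquad g=qe^u .\]
Then $g'=(q+2u)e^u$ and $g''=(q+4u+2)e^u$, so $g''(a)=0$. Direct computation gives
\[q(a)=\frac{-2t}{2-t},\quad q(a)+2a=\frac{-2}{2-t},\quad q(b)=\frac{-t^3}{2-t},\quad q(b)+2b=\frac{t^2}{2-t},\]
where the last equality uses the equation for $t$. Hence $N_g(a)=a-t=b$ and $N_g(b)=b+t=a$. This cycle is superattracting, because $N_g'=gg''/(g')^2$. Up to a translation and a constant factor, $g$ is one of the $g_\tau$.

\emph{General methods.} Every derivative of $g_\tau$ is $e^u$ times a monic quadratic polynomial in $u$. So $f_\tau(u)$ is a rational function of $(\tau,u)$. For each $\tau$, all large $u$ are regular and
\begin{equation}\label{eq:infty}
f_\tau(u)=u-\Phi(\mathbf 1)+O(1/u)\quad\text{as }u\to\infty .
\end{equation}
For $\tau\neq0$ the points $0$ and $\tau$ are attracting fixed points. After removing finitely many parameters, the $f_\tau$ thus form an algebraic family of rational maps of a constant degree at least two. None of them is a Latt\`es map.

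Only finitely many $f_\tau$ are conjugate to a given map $f$. Indeed, a conjugacy sends $(0,\tau,\infty)$ to one of finitely many triples of fixed points of $f$. If $\tau$ and $\tau'$ give the same triple, then $u\mapsto\tau'u/\tau$ conjugates $f_\tau$ to $f_{\tau'}$. By \eqref{eq:infty} and $\Phi(\mathbf 1)\ne0$, this forces $\tau=\tau'$.

McMullen's theorem \cite[Theorem 2.2]{Mc} states that if the periods of the attracting cycles in an algebraic family are bounded, then its members are either all conjugate or all Latt\`es maps. So our family contains attracting cycles of arbitrarily large period. They avoid the fixed point $\infty$.

It remains to make the cycle regular. The non-regular pairs $(\tau,u)$ lie on an algebraic curve. An irreducible component of this curve contains infinitely many pairs with $u$ of exact period $n$ for at most one $n$. So for each large $n$, only finitely many $f_\tau$ have a non-regular point of exact period $n$. As an attracting cycle persists on an open set of parameters, we can avoid these.
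\end{proof}

\subsection{Basic results from probability}

The first is the Chen--Stein bound \cite[Theorem 1]{AGG}.

\begin{proposition}\label{pro:poisson}
Let $X=\sum I_\alpha$ be a finite sum of indicator variables, with mean $\lambda$. Suppose that each $I_\alpha$ is independent of the family $(I_\beta)_{\beta\notin J_\alpha}$, where $\alpha\in J_\alpha$. Then the total variation distance between the law of $X$ and the Poisson law of mean $\lambda$ is at most
\[\frac1\lambda\sum_\alpha\Big(\sum_{\beta\in J_\alpha}\E I_\alpha\,\E I_\beta+\sum_{\beta\in J_\alpha\setminus\{\alpha\}}\E (I_\alpha I_\beta)\Big).\]
\end{proposition}

The second is Talagrand's inequality; see \cite[Theorem 2.1.13]{Tao}. It is stated there for functions on $\C^d$, but a convex Lipschitz function on a convex set extends to such a function on the whole space.

\begin{proposition}\label{pro:talagrand}
Let $\xi$ be a random vector in $\C^d$ with independent coordinates of modulus at most $A$. Let $S$ be convex and $\ell$-Lipschitz, for the Euclidean norm, on the closed polydisk of radius $A$. Then
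\[\PP(|S(\xi)-\E S(\xi)|\ge t)\le C\exp(-ct^2/(A\ell)^2),\]
with absolute constants $c,C$.
\end{proposition}

For the third, see \cite[Theorem 3.6.1]{Bo}.

\begin{proposition}\label{pro:support}
The support of a centered Gaussian vector $G$ in a separable Banach space is the intersection of the kernels of the continuous linear functionals that vanish almost surely on $G$.
\end{proposition}

\section{Attracting cycles of typical maps: independent roots}

\subsection{An inequality for Cauchy transforms}

\begin{proof}[Proof of Proposition \ref{pro:key}]
Let $U(z)=\int\log|z-a|\rho(a)\,da$. Then $\Delta U=2\pi\rho$ and $\CC=U_x-iU_y$. Since $\rho$ is bounded, $\CC$ is continuous and belongs to $W^{1,q}_{\rm loc}$ for all finite $q$ \cite[Theorem 9.9]{GT}. Taking $q>2$, we see that $\CC$ is differentiable almost everywhere, maps null sets to null sets, and satisfies the area formula \cite{MM}.

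\medskip\noindent
\emph{Claim. If $|w|<w_0$, then $U(z)-\re(wz)$ has a local minimum.}

\medskip\noindent
\emph{Proof of the Claim.} Jensen's inequality gives $U(0)\le\log M$. For every $z$,
\[\int\log^+\frac1{|z-a|}\,\rho(a)\,da\le\int_0^\infty\min\{1,\pi Me^{-2t}\}\,dt\le\log M+2 .\]
Let $r=1/w_0$. At least half of the mass of $\rho$ lies in $D(0,r/2)$. So on the circle $|z|=r$,
\[U(z)\ge\tfrac12\log(r/2)-\log M-2=\log M+1 .\]
On this circle $U(z)-\re(wz)$ is therefore larger than its value at $0$. Its minimum over the closed disk is attained inside, which proves the Claim.

\medskip
At such a local minimum $\CC(z)=w$. If moreover $\CC$ is differentiable at $z$, the Hessian of $U$ is non-negative there. Let $\Gamma$ be the set of points where the Hessian exists, is symmetric and non-negative, and has trace $2\pi\rho$. Then $\CC(\Gamma)$ contains almost every point of $D(0,w_0)$. On $\Gamma$,
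\[|\operatorname{Jac}\CC|=\det\operatorname{Hess}U\le(\Delta U/2)^2=\pi^2\rho^2 .\]
The area formula now gives
\[\pi^2\int_{\{|\CC|\ge\epsilon\}}\frac{\rho^2}{|\CC|^2}\ge\int_{\Gamma\cap\{|\CC|\ge\epsilon\}}\frac{|\operatorname{Jac}\CC|}{|\CC|^2}\ge\int_{\epsilon\le|w|<w_0}\frac{dw}{|w|^2}=2\pi\log\frac{w_0}\epsilon .\qedhere\]
\end{proof}

\subsection{Close pairs of roots}

We prove the two parts of Theorem \ref{thm:roots} together. Let $\rho_j$ be the density of $a_j$, let $\rho=\frac1d\sum\rho_j$, and let $\CC$ be the Cauchy transform of $\rho$.

In part (1), put $M=d^{1/100}$ and $\epsilon=d^{-1/4}$. In part (2), let $M\geq1$ bound the density and its first moment, and fix $\epsilon<w_0$. In both cases $M\le d^{1/100}$ and $\epsilon\ge d^{-1/4}$ for large $d$. With $B$ and $R$ from Lemma \ref{lem:model}, put
\[s=\frac{R}{d\epsilon}\le Rd^{-3/4},\qquad r=d^{-3/5}.\]
For $i\ne j$ consider the event
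\[E_{ij}=\big\{\,|\CC(a_i)|\ge\epsilon\ \text{ and }\ d\,\CC(a_i)\,(a_j-a_i)\in B\,\big\}.\]
It implies $|a_i-a_j|\le s$. Let $X$ be the number of unordered pairs $\{i,j\}$ for which $E_{ij}$ or $E_{ji}$ occurs, and let $\lambda=\E X$. We write $|B|$ for the area of $B$.

\begin{lemma}\label{lem:pairs}
As $d\to\infty$,
\[\lambda\ge\frac{|B|}\pi\log\frac{w_0}\epsilon-o(1),\qquad \PP(X\le\lambda/2)\le e^{-\lambda/8}+O(Md^{-1/2}).\]
\end{lemma}

\begin{proof}
Let $B_z=B/(d\,\CC(z))$. This disk lies in $D(0,s)$ when $|\CC(z)|\ge\epsilon$. We have
\[2\lambda\ge\sum_{i\ne j}\PP(E_{ij})=\sum_{i\ne j}\int_{\{|\CC|\ge\epsilon\}}\rho_i(z)\int_{B_z}\rho_j(z+h)\,dh\,dz .\]
Adding the terms with $i=j$ changes the last sum by at most $\pi Mds^2=o(1)$. It turns the sum into
\[d^2\int_{\{|\CC|\ge\epsilon\}}\rho(z)\int_{B_z}\rho(z+h)\,dh\,dz .\]
If we replace $\rho(z+h)$ by $\rho(z)$, we obtain $|B|\int_{\{|\CC|\ge\epsilon\}}\rho^2/|\CC|^2$. The error is at most
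\[\pi Md^2s^2\sup_{|h|\le s}\int|\rho(z+h)-\rho(z)|\,dz .\]
In part (1) this is $O(M^2d^{-1/4})=o(1)$. In part (2) it is $o(1)$ because $ds$ is constant and translation is continuous in $L^1$. Proposition \ref{pro:key} gives the first estimate.

Now apply Proposition \ref{pro:poisson}, letting $J_{\{i,j\}}$ consist of the pairs that meet $\{i,j\}$. There are fewer than $2d$ of them. Given all other roots, a root $a_k$ lies within distance $s$ of a specified one with probability at most $\pi Ms^2$. The total variation distance is therefore at most $4\pi Mds^2=O(Md^{-1/2})$. A Poisson variable of mean $\lambda$ is at most $\lambda/2$ with probability at most $e^{-\lambda/8}$.
\end{proof}

Suppose that $E_{ij}$ occurs. For $k\ne i,j$, let $Y_k=1/(a_i-a_k)$ if $|a_i-a_k|\ge r$, and $Y_k=0$ otherwise. We call $(i,j)$ \emph{isolated} if
\begin{enumerate}
\item[(a)] $|a_i-a_k|\ge r$ for all $k\ne i,j$;
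\item[(b)] $\big|\sum Y_k-d\,\CC(a_i)\big|\le d^{3/5}$;
\item[(c)] $\sum|Y_k|^2\le d^{6/5}$.
\end{enumerate}

\begin{lemma}\label{lem:isolated}
Let $d$ be large. Given $E_{ij}$, the pair $(i,j)$ is isolated with probability at least $1-d^{-1/6}$. If it is isolated, then $T_p$ has an attracting cycle in $D(a_i,s)$ whose period is the number $n$ of Lemma \ref{lem:model}.
\end{lemma}

\begin{proof}
Condition on $a_i$ and $a_j$. Property (a) fails with probability at most $\pi Mdr^2=\pi Md^{-1/5}$. The $Y_k$ are independent, and $\rho_k\le M$ gives
\[\sum\E Y_k=d\,\CC(a_i)+O(Mdr),\qquad\sum\E|Y_k|^2=O(Md\log d).\]
Here $Mdr=o(d^{3/5})$. By the inequalities of Chebyshev and Markov, (b) and (c) fail with probability $O(Md^{-1/5}\log d)$. This proves the first statement.

Let $(i,j)$ be isolated and $q(z)=\prod_{k\ne i,j}(z-a_k)$. For $|z-a_i|\le s$, since $s\le r/2$,
\[\Big|\frac{q'(z)}{q(z)}-d\,\CC(a_i)\Big|\le d^{3/5}+2s\sum|Y_k|^2\le2d^{3/5}\le2d^{-3/20}\,|d\,\CC(a_i)| .\]
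Put $z=a_i+u/(d\,\CC(a_i))$ and integrate. On $|u|<R$, the polynomial $p$ becomes a non-zero constant times
\[u(u-\tau)\exp\big(u+O(d^{-3/20})\big),\qquad\tau=d\,\CC(a_i)(a_j-a_i)\in B .\]
The second statement follows from Lemma \ref{lem:model} and \eqref{eq:cov}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:roots}]
Consider the ordered pairs $(i,j)$ for which $E_{ij}$ occurs but which are not isolated. Their expected number is at most $2\lambda d^{-1/6}$. So there are at most $\lambda/4$ of them, except with probability $8d^{-1/6}$. By Lemma \ref{lem:pairs}, with probability at least $1-e^{-\lambda/8}-O(d^{-1/6})$ there are at least $\lambda/4$ unordered pairs having an isolated ordering.

Let $(i,j)$ and $(i',j')$ be isolated orderings of two different pairs. One of $a_{i'},a_{j'}$ is at distance at least $r$ from $a_i$, so $|a_i-a_{i'}|\ge r-s>2s$. The cycles given by Lemma \ref{lem:isolated} are therefore distinct.

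In part (1), $\log(w_0/\epsilon)\ge\frac15\log d$ for large $d$, so $\lambda\ge c\log d$. In part (2), let first $d\to\infty$ and then $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:smooth}]
Each density is bounded by $1/(\pi\sigma^2)$ and has first moment at most $2$. Translation by $h$ changes it by at most $2|h|/\sigma$ in $L^1$. So it is $d^{1/100}$-regular for large $d$.
\end{proof}

\section{Attracting cycles of typical maps: independent coefficients}

In this section $\xi_0,\xi_1,\dots$ are independent copies of a bounded random variable with variance $\sigma^2>0$.

\subsection{The local behavior near the unit circle}

Put
\[X_{n,\zeta}(v)=\frac1{\sqrt n}\sum_{k=0}^{n-1}\xi_k\,\zeta^k\Big(1+\frac vn\Big)^k .\]

\begin{lemma}\label{lem:local}
Let $g$ be a polynomial and $\delta,A>0$. There is $c>0$ such that for all large $n$, and all $\zeta$ with $|\log|\zeta||\le A/n$ and $\arg\zeta\in[\pi/4,3\pi/4]$,
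\[\PP\Big(\sup_{|v|\le1}|X_{n,\zeta}-g|<\delta\Big)\ge c .\]
If the law of $\xi_0$ is rotation invariant, the condition on $\arg\zeta$ can be dropped.
\end{lemma}

\begin{proof}
It is enough to show that the lower limit of the probability is positive along any sequence $(n,\zeta)$ with $n\to\infty$ and $n\log|\zeta|\to s$. The numbers $\zeta$ and $\zeta^2$ stay away from $1$. So for bounded $v,v'$ the geometric sums
\[\sum_{k<n}\zeta^k(1+v/n)^k,\qquad\sum_{k<n}\zeta^{2k}(1+v/n)^k(1+v'/n)^k\]
are bounded. Writing $X=X_{n,\zeta}$, we get $\E X(v)\to0$, $\E(X(v)X(v'))\to0$, and
\[\E\big(X(v)\overline{X(v')}\big)\to\sigma^2\int_0^1e^{t(s+v)}\,\overline{e^{t(s+v')}}\,dt .\]
Since $\E|X(v)|^2$ is locally bounded, Montel's theorem shows that the laws of $X$ are tight in the disk algebra. By Lindeberg's theorem, $X$ converges in law to
\[G(v)=\sigma\int_0^1e^{t(s+v)}\,dW_t,\]
where $W$ is a standard complex Brownian motion.

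A functional that vanishes almost surely on $G$ vanishes on $e^{tv}$ for all $t\in[0,1]$. Differentiating in $t$, we see that it vanishes on all polynomials. So $g$ lies in the support of $G$ by Proposition \ref{pro:support}, and the lower limit is positive. In the rotation invariant case, the law of $X_{n,\zeta}$ does not depend on $\arg\zeta$.
\end{proof}

\subsection{Every local picture occurs many times}

\begin{proposition}\label{pro:many}
Let $p$ be as in Theorem \ref{thm:coeff}, let $g$ be a polynomial, and let $\delta>0$. There is $c>0$ such that for large $d$, with probability at least $1-e^{-cd}$, at least $cd$ of the $d$-th roots of unity $\zeta$ satisfy
\[\sup_{|v|\le1/2}\Big|\frac1{\sqrt d}\,p\Big(\zeta\Big(1+\frac vd\Big)\Big)-g(v)\Big|<2\delta .\]
\end{proposition}

\begin{proof}
We regard $X_\zeta:=X_{d,\zeta}$ as a linear function of $\xi=(\xi_0,\dots,\xi_{d-1})\in\C^d$, with values in the Hardy space $H^2$ of the unit disk. Its $m$-th Taylor coefficient is $d^{-1/2}\sum_k\xi_k\zeta^k\binom kmd^{-m}$, and $\binom kmd^{-m}\le1/m!$. Parseval's identity for the discrete Fourier transform gives
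\begin{equation}\label{eq:parseval}
\sum_{\zeta^d=1}\|X_\zeta\|_{H^2}^2\le\sum_{m\ge0}\frac{\|\xi\|^2}{(m!)^2}\le3\|\xi\|^2 .
\end{equation}

Let $\psi:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $[0,\delta^2/4]$ and to $0$ on $[\delta^2,\infty)$. The function $f\mapsto\psi(\|f-g\|_{H^2}^2)$ has first and second derivatives bounded by some $C_0$. Put
\[S(\xi)=\sum_{\zeta^d=1}\psi\big(\|X_\zeta-g\|^2_{H^2}\big).\]
About a quarter of the roots of unity have argument in $[\pi/4,3\pi/4]$. So Lemma \ref{lem:local} gives $\E S\ge2c_1d$ for some $c_1>0$ and all large $d$.

By \eqref{eq:parseval}, the gradient of $S$ has norm at most $C_0\sqrt{3d}$, and its Hessian has operator norm at most $3C_0$. Hence $S+2C_0\|\xi\|^2$ and $2C_0\|\xi\|^2$ are both convex, and both are $O(\sqrt d)$-Lipschitz on a polydisk of fixed radius containing the values of $\xi$. Applying Proposition \ref{pro:talagrand} to each, we get $S\ge c_1d$ except with probability $Ce^{-cd}$.

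In that case $\|X_\zeta-g\|_{H^2}<\delta$ for at least $c_1d$ values of $\zeta$. For these, $|X_\zeta-g|<2\delta/\sqrt3$ on $|v|\le1/2$. The leading term of $p$ contributes only $O(d^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coeff}]
The disks $D(\zeta,1/d)$ with $\zeta^d=1$ are pairwise disjoint. For (1), take $\tau\in B$ and apply Proposition \ref{pro:many} to a polynomial close to $g_\tau(2Rv)$ on the unit disk. Then use Lemma \ref{lem:model} and \eqref{eq:cov}.

For (2), take $r$ large and put $V=D(0,r)$ and $U'=Q^{-1}(D(0,2r))$. Then $U'$ is a Jordan domain compactly contained in $V$, and $Q:Q^{-1}(V)\to V$ is polynomial-like. Define
\[f(z)=z+10r\ \text{ on }U',\qquad f(z)=Q(z-10r)\ \text{ on }U'+10r .\]
The map $f$ has no fixed point. So on each of the two domains we can put $G=\exp\int\frac{dz}{z-f(z)}$. Then $G'\neq0$ and $N_G=f$, so $N_G^2=Q$ on $U'$.

If $g$ is close enough to $G$ on a large compact subset of the two domains, then $N_g^2$ is close to $Q$ near the closure of $Q^{-1}(V)$. The maps $(1-t)Q+tN_g^2$, $|t|<2$, then restrict to a holomorphic family of polynomial-like maps onto $V$. All of them are hyperbolic with connected Julia set, because $Q$ is. Straightening is continuous on such a family \cite[Chapter II]{DH}. So the straightening of $N_g^2$ lies in the hyperbolic component of $Q$.

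By Runge's theorem, we can take such a $g$ to be a polynomial. The same conclusion then holds for all functions close to $g$ on $D(0,12r)$. Apply Proposition \ref{pro:many} to $g(24rv)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:entropy}]
Let $b=\cos\frac\pi{k+2}$, and let $Q$ be the polynomial with $Q(\cos\theta)=b\cos(k+2)\theta$. Its critical values $\pm b$ are critical points, so it is hyperbolic and postcritically-finite. Its Hubbard tree is $[-b,b]$, on which it has $k$ monotone branches, each onto. Thus $h(Q)=\log k$. The core entropy is constant on the hyperbolic component of $Q$, since the landing pattern of external rays is.

The renormalizations just constructed contain no fixed point of $N_p$, as their domains are disjoint from their images under $N_p$. So $h(N_p)\ge\frac12\log k$ with probability at least $1-e^{-cd}$, and $k$ is arbitrary.
\end{proof}

\section{The probability of failure from a given starting point}

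Throughout this section $p$ is distributed according to Smale's model, $d$ is large, and all constants are absolute.

The main case is that of a starting point outside the unit circle. The difficulty is that the place where the orbit reaches the circle depends on $p$. We separate two roles of the coefficients by writing
\[p=p^++p^-,\qquad p^-(z)=\sum_{k<d/2}\xi_kz^k .\]
We show that the orbit under $N_{p^+}$ reaches a neighborhood of the circle in a controlled way. We then show that the independent part $p^-$ can create a cycle at the point of arrival, while hardly disturbing the path that leads there.

\subsection{Logarithmic coordinates}

Put $z=e^{u/d}$, $P(u)=p(e^{u/d})$ and $P^\pm(u)=p^\pm(e^{u/d})$. Then $N_p$ lifts to
\[\NN(u)=u-\Psi\Big(\frac{P'(u)}{P(u)}\Big),\qquad\Psi(H)=-d\log\Big(1-\frac1{dH}\Big),\]
wherever $|P'/P|>1/d$. Define $\NN^+$ from $P^+$ in the same way. As $d\to\infty$, $\Psi(H)\to1/H$ locally uniformly on $\C\setminus\{0\}$. So for large $d$,
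\begin{equation}\label{eq:psi}
|\Psi(H)-1|\le\tfrac1{40}\quad\text{and}\quad|\Psi'(H)|\le2\qquad\text{if }|H-1|\le\tfrac1{50}.
\end{equation}

Write
\[P^+(u)=e^uF(u),\qquad F(u)=1+\sum_{1\le l\le d/2}\xi_{d-l}\,e^{-lu/d},\qquad\beta=F'/F .\]
Then $(P^+)'/P^+=1+\beta$. We measure the deviation of $\NN^+$ from a translation by
\[\omega_r(u)=\min\Big\{1,\ \sup_{D(u,r)}\big(|\beta|^2+|\beta'|\big)\Big\},\]
which equals $1$ if $F$ has a zero in $D(u,r)$. Fix $\eta=10^{-4}$. If $\omega_1(u)\le\eta$, then by \eqref{eq:psi}, for $v\in D(u,1)$,
\begin{equation}\label{eq:step}
|\beta(v)|\le\tfrac1{100},\qquad|\NN^+(v)-(v-1)|\le\tfrac1{40},\qquad|(\NN^+)'(v)-1|\le2\omega_1(u).
\end{equation}

\begin{lemma}\label{lem:moments}
Let $x=\re u\ge10$. Then $\E\,\omega_2(u)\le Cx^{-3/2}$ and $\E|F(u)|^2\le1+d/x$. If $x\le2d$, then $F(u)$ has a density bounded by $Cx/d$.
\end{lemma}

\begin{proof}
Put $\nu^2=1+d/x$. Summing a geometric series gives $\E|F(u)|^2\le\nu^2$. In the same way $\sum_{l\ge0}|e^{-lv/d}|^2\le2\nu^2$ when $\re v\ge x/4$. As the $\xi_k$ are independent, centered and bounded, we get $\E|F(v)|^{12}\le C\nu^{12}$ for these $v$. Let $F^*=\sup_{D(u,x/2)}|F|$. The mean value inequality gives
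\[\E(F^*/\nu)^{12}\le C .\]

Suppose $x\le2d$ and put $n=\lceil d/x\rceil$. The terms of $F(u)$ with $1\le l\le n$ are uniformly distributed in disks of radius at least $e^{-3}$. The characteristic function of each is bounded by $(1+c|t|^2)^{-1/2}$. By Fourier inversion, their sum has a density bounded by $C/n$; for $n\le2$ this is clear directly. The same bound then holds for $F(u)$. Since $\nu^2\le2n$ and $12/7<2$,
\[\E\big(\nu/|F(u)|\big)^{12/7}\le C .\]
This also holds for $x>2d$, because then $|F(u)|>1/2$ and $\nu<2$. Put $\theta=F^*/(x|F(u)|)$. H\"older's inequality with exponents $8$ and $8/7$ gives $\E\,\theta^{3/2}\le Cx^{-3/2}$.

On $D(u,2)$, Cauchy's estimates give $|F'|\le4F^*/x$ and $|F''|\le32F^*/x^2$. If $\theta\le1/16$, it follows that $|F|\ge|F(u)|/2$ on this disk. Using $\theta\ge1/x$, we then get $|\beta|^2+|\beta'|\le C\theta^2$ there. In all cases $\omega_2(u)\le C\min\{1,\theta^2\}\le C\theta^{3/2}$.
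\end{proof}

\subsection{The approach to the unit circle}

Lemma \ref{lem:moments} concerns a fixed point $u$, whereas the points of an orbit depend on $F$. We pass from one to the other by following $d$ rotated orbits at once and comparing a sum with an area integral.

\begin{lemma}\label{lem:approach}
There are constants $L\ge10$ and $A>1$ with the following property. Let $\re u_0\ge L+2$. With probability at least $1/2$, the orbit $u_{n+1}=\NN^+(u_n)$ is defined up to a first time $m$ with $\re u_m<L+2$, and
\[\sum_{n=0}^m\omega_1(u_n)\le\eta,\qquad A^{-1}\le\frac{|F(u_m)|}{\sqrt d}\le A .\]
\end{lemma}

\begin{proof}
We work on the cylinder $\C/2\pi id\,\mathbb Z$. For $0\le j<d$, let $u^j_n$ be the orbit of $u_0+2\pi ij$. We stop it at the first index $m_j$ at which
\[\re u^j_{m_j}<L+2\qquad\text{or}\qquad\Sigma_j:=\sum_{n\le m_j}\omega_1(u_n^j)>\eta .\]
Estimate \eqref{eq:step} applies at all earlier indices. So $m_j$ is finite, and all the points have real part greater than $L+1/2$. The law of $F$ is invariant under $u\mapsto u+2\pi i$. Hence the law of $(\Sigma_j,|F(u^j_{m_j})|)$ does not depend on $j$.

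\medskip\noindent
\emph{Claim. The points $u^j_n$, with $0\le j<d$ and $0\le n\le m_j$, are at mutual distances at least $1/10$.}

\medskip\noindent
\emph{Proof of the Claim.} Suppose that $u^j_n$ and $u^{j'}_{n'}$ are at distance less than $1/10$, with $n\le n'$. We follow both orbits backwards. If two corresponding points are within $1/5$ of each other, then by \eqref{eq:step} their predecessors $u^j_k$ and $u^{j'}_{k'}$ both lie in $D(u^j_k,1)$. On this disk $\NN^+$ multiplies distances by at least $1-2\omega_1(u^j_k)$. The product of these factors is at least $1-2\eta>1/2$. By induction, $u_0^j$ and $u^{j'}_{n'-n}$ are within $1/5$ of each other. Comparing real parts gives $n=n'$, and then $j=j'$. This proves the Claim.

\medskip
The disks $D(u^j_n,1/20)$ are thus disjoint, and $\omega_2\ge\omega_1(u_n^j)$ on each. By Lemma \ref{lem:moments},
\[d\,\E\Sigma_0=\E\sum_j\Sigma_j\le\frac{400}\pi\int_{\re v\ge L}\E\,\omega_2(v)\,dv\le CdL^{-1/2}.\]
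Fix $L$ so large that $\PP(\Sigma_0>\eta)\le1/4$.

Now suppose that $\Sigma_j\le\eta$ but $d^{-1/2}|F(u^j_{m_j})|\notin[1/A,A]$. By \eqref{eq:step}, the disk $D(u^j_{m_j},1/20)$ is contained in
\[\big\{v:\ L\le\re v\le L+3,\ \ d^{-1/2}|F(v)|\notin[2/A,A/2]\big\}.\]
By Lemma \ref{lem:moments}, this set has expected area at most $CLd/A^2$. So each $j$ has this property with probability at most $CL/A^2$. We choose $A$ to make this at most $1/4$.
\end{proof}

\subsection{Perturbation by the lower coefficients}

Let
\[K=\{|v|\le1/4\},\qquad\Lambda=\{v:\ \re v\ge1/2,\ |\im v|\le\re v\}.\]

\begin{lemma}\label{lem:trap}
For all $A',\delta>0$ there is $c>0$ such that the following holds for large $d$. Let $L\le\re u_*\le L+2$, and let $f$ be holomorphic on the unit disk with $|f|\le A'$. Then with probability at least $c$, the function $G(v)=d^{-1/2}P^-(u_*+v)$ satisfies
\[|G-f|<\delta\ \text{ on }K,\qquad|G(v)|\le\delta\,e^{\frac34\re v}\ \text{ on }\Lambda .\]
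\end{lemma}

\begin{proof}
Let $\mathcal B$ be the Banach space of continuous functions $\phi$ on $K\cup\Lambda$ for which $e^{-\frac34\re v}\phi(v)$ vanishes at infinity. The norm is the supremum of the modulus of this product. Let $\hat f\in\mathcal B$ equal $f$ on $K$ and $0$ on $\Lambda$. The functions $\hat f$ form a compact subset of $\mathcal B$. So it is enough to show that, when $d\to\infty$ and $\re u_*\to s$, the vector $G$ converges in law in $\mathcal B$ to a limit whose support contains every $\hat f$.

Since $p^-$ has degree less than $d/2$, we have $\E|G(v)|^2\le Ce^{\re v}$ for $\re v\ge-L$. Cover the $1$-neighborhood of $K\cup\Lambda$ by unit disks centered at lattice points, apply the mean value inequality on each, and sum. This shows that the supremum of $e^{-\frac23\re v}|G(v)|$ over that neighborhood has bounded second moment. By Montel's theorem the laws of $G$ are tight in $\mathcal B$. By Lindeberg's theorem, $G$ converges in law to a positive multiple of
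\[\int_0^{1/2}e^{t(s+v)}\,dW_t .\]

Let $\ell$ be a continuous functional that vanishes almost surely on this limit. Then $\ell(e^{tv})=0$ for $0\le t\le1/2$. The map $t\mapsto e^{tv}\in\mathcal B$ is holomorphic on the sector $\re t+|\im t|<3/4$. So $\ell(e^{-nv})=0$ for all integers $n\ge0$.

The function $w=e^{-v}$ maps $\Lambda$ into the disk $|w|\le e^{-1/2}$. It is univalent on the unit disk, and maps $K$ onto a closed Jordan disk contained in $|w|\ge e^{-1/4}$. By Runge's theorem, $\hat f$ is a uniform limit on $K\cup\Lambda$ of polynomials in $e^{-v}$. Hence $\ell(\hat f)=0$, and Proposition \ref{pro:support} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:start}]
Let $g(v)=(16v)^3-2(16v)+2$. Its Newton map has the superattracting cycle $\{0,1/16\}$. By Lemma \ref{lem:persist}, there are $\delta_0>0$ and $r_0\in(0,1/8)$ with the following property:
\begin{itemize}
\item[$(*)$] if $\tilde g$ is holomorphic and $|\tilde g-g|<\delta_0$ on $K$, then $D(0,r_0)$ lies in the basin of an attracting cycle of $N_{\tilde g}$ of period two, contained in $K$.
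\end{itemize}
Since $\Psi(H)\to1/H$, the proof of that lemma allows us to choose $\delta_0$ and $r_0$ so that, for large $d$, $(*)$ also holds for the map $v-\Psi(\tilde g'/\tilde g)$.

\medskip\noindent
{\bf Case 1.} $|z_0|\ge e^{(L+2)/d}$.

Write $z_0=e^{u_0/d}$. Condition on a polynomial $p^+$ for which the conclusion of Lemma \ref{lem:approach} holds, and put $u_*=u_m$. By \eqref{eq:step}, the function
\[f(v)=g(v)-d^{-1/2}P^+(u_*+v)\]
is bounded on the unit disk by an absolute constant $A'$. Fix $\delta\leq\delta_0$ with $\delta A\le r_0/1000$. As $p^-$ is independent of $p^+$, the conclusion of Lemma \ref{lem:trap} holds with conditional probability at least $c$. Assume that it does. Then
\[|d^{-1/2}P(u_*+v)-g(v)|<\delta_0\quad\text{on }K .\]
By $(*)$, it remains to show that $\NN^m(u_0)\in D(u_*,r_0)$.

Let $n<m$ and $j=m-n$. By \eqref{eq:step}, $|u_n-u_*-j|\le j/40$. So if $u=u_*+v$ lies in $D(u_n,1/4)$, then $v\in\Lambda$ and $\re v\ge0.7j$. Integrating $\beta$ along the polygonal path $u_m,\dots,u_n,u$ gives $|F(u)|\ge A^{-1}\sqrt d\,e^{-j/50}$. Therefore
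\[\Big|\frac{P^-(u)}{P^+(u)}\Big|\le\delta A\,e^{-\frac14\re v+j/50}\le\delta A\,e^{-j/10}.\]
The difference $P'/P-(P^+)'/P^+$ is the derivative of $\log(1+P^-/P^+)$. On $D(u_n,1/8)$ it is at most $16\delta Ae^{-j/10}<1/100$. By \eqref{eq:psi},
\[|\NN-\NN^+|\le32\,\delta A\,e^{-(m-n)/10}\quad\text{on }D(u_n,1/8).\]

Put $\Delta_n=|\NN^n(u_0)-u_n|$. As long as $\Delta_n<1/8$, estimate \eqref{eq:step} gives
\[\Delta_{n+1}\le\big(1+2\omega_1(u_n)\big)\Delta_n+32\,\delta A\,e^{-(m-n)/10}.\]
Since $\Delta_0=0$, induction yields $\Delta_n\le320\,e^{2\eta}\delta A<r_0$ for all $n\le m$. So the orbit of $z_0$ converges to a cycle of period two with probability at least $c/2$.

\medskip
Now let $|z_0|<e^{(L+2)/d}$. Put $n=d$ if $|z_0|\ge1-1/d$, and $n=\lfloor1/(1-|z_0|)\rfloor$ otherwise.

\medskip\noindent
{\bf Case 2.} $n\ge n_0$, where $n_0$ is a sufficiently large absolute constant.

Here $|\log|z_0||\le(L+2)/n$. Write
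\[n^{-1/2}p\big(z_0(1+v/n)\big)=X_{n,z_0}(v)+Y(v).\]
The function $Y$ collects the terms of degree at least $n$, and is independent of $X_{n,z_0}$. We have $\E|Y(v)|^2\le C$ for $|v|\le1/2$. This is clear if $n=d$. If $n<d$, it follows from $|z_0(1+v/n)|\le1-1/(2n+2)$.

So with probability at least $1/2$, $|Y|$ is bounded by an absolute constant on $D(0,1/3)$. By Montel's theorem, $g-Y$ is then within $\delta_0/2$ on $K$ of one of finitely many fixed polynomials. Apply Lemma \ref{lem:local} to these polynomials; this determines $n_0$. We get $|X_{n,z_0}+Y-g|<\delta_0$ on $K$ with probability at least $c$. Now use $(*)$ and \eqref{eq:cov}.

\medskip\noindent
{\bf Case 3.} $n<n_0$.

For $d\ge n_0$ this implies $|z_0|<1-1/n_0$. Choose $b>0$, depending only on $n_0$, such that the coefficients of $q(z)=b\,g(n_0(z-z_0))$ have modulus at most $1/2$. The disk $z_0+K/n_0$ lies in $|z|\le1-1/(2n_0)$. So there is an absolute constant $n_1\ge4$ such that, on this disk, the terms of $p$ of degree at least $n_1$ always sum to less than $b\delta_0/2$ in modulus.

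For $d\ge n_1$, with probability bounded below, each of the first $n_1$ coefficients of $p$ is within $b\delta_0/(2n_1)$ of the corresponding coefficient of $q$. Then $|p-q|<b\delta_0$ on the disk, and we conclude by $(*)$ and \eqref{eq:cov}.
\end{proof}

\end{document}
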